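# Dynamic Programming under Epistemic Uncertainty without Regularity Assumptions

Claude

*Autonomous unpublished manuscript*

## Abstract

In an ambiguity-averse MDP, the transition kernel is random and a risk measure evaluates the resulting random value. Benyamine et al. (2026a) showed that a non-constant law-invariant risk measure satisfying Bellman equations is the essential infimum, the essential supremum or, for resampled kernels, the expectation, provided that it is monotone or $W^1$-continuous. We prove this characterization with no monotonicity, continuity or measurability assumption, and from a single discount factor. It follows from a structure theorem for arbitrary collections of law-invariant statistics and arbitrary Bellman operators: such a collection can depend only on the mean of a distribution and on its behavior near the two ends of its support. We deduce a complete classification of the collections of continuous risk measures that admit dynamic programming. We also show that no auxiliary law-invariant statistics restore it for VaR, CVaR, the entropic risk measure or the variance.

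## 1. Introduction

The transition probabilities of a Markov decision process (MDP) are usually estimated, and several models account for the resulting *epistemic* uncertainty. Robust MDPs use the worst plausible kernel (Iyengar, 2005; Nilim & El Ghaoui, 2005; Wiesemann et al., 2013). Multi-model MDPs average over kernels (Steimle et al., 2021), and percentile optimization uses a quantile (Delage & Mannor, 2010). Benyamine et al. (2026a) unify these models as *ambiguity-averse MDPs*. Their main theorem states that only three non-constant, monotone, law-invariant risk measures can satisfy Bellman equations. A companion theorem replaces monotonicity by $W^1$-continuity.

Two questions remain. First, are the regularity assumptions needed? Monotonicity excludes criteria of mean-variance type, and the representation theorem of Mu et al. (2024), on which the proof rests, is unavailable without it. Second, can dynamic programming be recovered by propagating several risk measures together, for instance by adding the risk level to the state? Benyamine et al. (2026a) raise this possibility as a direction for future work.

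We answer both questions. Our **contributions** are as follows.

- We prove a structure theorem for *Bellman-closed statistics*, which may take values in any set and obey any local recursion (Theorem 4.2). Such a statistic sees only the mean of a law and its restrictions to arbitrarily small neighborhoods of its endpoints.
- We characterize all law-invariant risk measures compatible with dynamic programming, with no regularity assumption (Theorem 4.3). One discount factor and instances with six states and one action already force the conclusion.
- We classify the Bellman-closed collections, finite or infinite, of continuous risk measures (Theorem 4.4). Up to equivalence there are four for static kernels and eight for resampled kernels. An example shows that this classification, unlike Theorem 4.3, does need some regularity.

Sections 2 and 3 give the framework and Section 4 states the results. Appendix A reviews related work, and the remaining appendices contain the proofs.

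**Notations.** We write $\mathcal P$ for the set of laws on $\mathbb R$ whose support is a compact interval, possibly a point. A law is *non-degenerate* if it is not a Dirac mass. We apply functionals interchangeably to a random variable and to its law. The total variation norm is $\|\cdot\|$, and integrable functions are identified with measures.

## 2. Preliminaries

### 2.1 Ambiguity-averse MDPs

An instance consists of finite state and action sets $\mathcal S,\mathcal A$, rewards $r(s,a,s')$, a discount factor $\gamma$, and a law $\nu$ on transition kernels. The kernels $(P_t)_{t\ge0}$ are *static* if $P_t=P_0$ for all $t$, with $P_0\sim\nu$. They are *resampled* if they are i.i.d. with law $\nu$. For a policy $\pi$, the random variable $V^\pi(s)$ is the expected discounted reward from $s$ given the kernels.

**Throughout, $\gamma\in(0,1)$ is fixed.** We denote by $\mathcal M_c^\gamma$ the instances with discount factor $\gamma$ in which $\nu$ has convex support and the blocks $P(s,\cdot,\cdot)$, $s\in\mathcal S$, are independent. In such an instance, $V^\pi(s)$ is a continuous function of a kernel sequence with compact connected support, so its law lies in $\mathcal P$.

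### 2.2 Risk measures and dynamic programming

A *law-invariant risk measure* is any map $\rho:\mathcal P\to\mathbb R$. It is *monotone* if $X\le Y$ a.s. implies $\rho(X)\le\rho(Y)$. It is *continuous* if $\|X_n-X\|_\infty\to0$ implies $\rho(X_n)\to\rho(X)$. Every monotone and translation-invariant risk measure is continuous.

For a stationary policy $\pi$, a vector $v\in\mathbb R^{\mathcal S}$ and $P\sim\nu$, set
$$T^\pi v(s)=\rho\Big(\sum_{a,s'}\pi(s,a)P(s,a,s')\big(r(s,a,s')+\gamma v(s')\big)\Big).$$
Let $Tv(s)$ be the supremum of $T^\pi v(s)$ over stationary policies. The next two conditions are stated separately for static and for resampled kernels.

**Condition 1** (policy evaluation). For every instance in $\mathcal M_c^\gamma$ and every stationary $\pi$, the vector $s\mapsto\rho(V^\pi(s))$ is a fixed point of $T^\pi$.

**Condition 2** (optimality). For every instance in $\mathcal M_c^\gamma$, the vector $s\mapsto\sup_\pi\rho(V^\pi(s))$ is a fixed point of $T$. Here the supremum is over history-dependent policies.

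**Theorem 2.1** (Benyamine et al., 2026a, Theorems 4.4 and 4.5).

(a) *The risk measures $\operatorname{ess\,inf}$ and $\operatorname{ess\,sup}$ satisfy both conditions for both kernel models. The expectation $\mathbb E$ satisfies both for resampled kernels.*

(b) *Let $\rho$ be non-constant, and either monotone or $W^1$-continuous. If $\rho$ satisfies one of the conditions for all $\gamma\in[0,1)$, then it is one of those listed in (a) for that kernel model.*

Part (a) goes back to the literature on robust and distributionally robust MDPs (Wiesemann et al., 2013; Xu & Mannor, 2012). We use only part (a).

## 3. Bellman-Closed Statistics

When there is one action, we drop it from the notation. Both conditions then read
$$\rho(V(s))=\rho\Big(\sum_{s'}P(s,s')\big(r(s,s')+\gamma\rho(V(s'))\big)\Big).\tag{1}$$
We keep only the locality of this equation, following the notion of Bellman closedness of Rowland et al. (2019). Let $\nu_s$ be the law of the row $P(s,\cdot)$, and let $N(s)$ be the set of states reached from $s$ in one step with positive probability.

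**Definition 3.1.** A *statistic* is a map $\Phi$ from $\mathcal P$ to an arbitrary set. It is *Bellman closed*, for a given kernel model, if there is a map $\Psi$ such that
$$\Phi(V(s))=\Psi\Big(s,\ r,\ \nu_s,\ \big(\Phi(V(s'))\big)_{s'\in N(s)}\Big)$$
for every single-action instance in $\mathcal M_c^\gamma$ and every state $s$.

A risk measure satisfying (1) is Bellman closed, and so is any collection of Bellman-closed statistics. The definition also covers dynamic programs on augmented states $(s,z)$ whose value function has the form $\rho_z(V(s))$: take $\Phi=(\rho_z)_z$.

We say that $\Phi$ *determines* $\Phi'$ if $\Phi(\mu)=\Phi(\mu')$ implies $\Phi'(\mu)=\Phi'(\mu')$. Two statistics are *equivalent* if each determines the other. Equivalence preserves Bellman closedness.

**Definition 3.2.** Two laws in $\mathcal P$ have the same *lower germ* if they have the same essential infimum $y$ and coincide as measures on a neighborhood of $y$. *Upper germs* are defined symmetrically.

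## 4. Main Results

### 4.1 The structure of Bellman-closed statistics

Fix a Bellman-closed statistic $\Phi$, and write $X\approx X'$ when $\Phi(X)=\Phi(X')$. The MDP enters our arguments through the following rules.

**Proposition 4.1.**

1. *(Substitution) Let $X\approx X'$. Let $(A,B)$ be independent of $X$ and $X'$, with compact convex support and $B\ge0$. Then $A+BX\approx A+BX'$.*
2. *(Decoupling) Let $Y_1,Y_2$ be i.i.d. with law in $\mathcal P$. Let $(A,B_1,B_2)$ be independent of them, with compact convex support and $B_1,B_2\ge0$. Then*
$$A+(B_1+B_2)Y_1\approx A+B_1Y_1+B_2Y_2 .$$
3. *For static kernels, $\Phi$ does not determine $\mathbb E$.*

Decoupling is specific to epistemic uncertainty. A Bellman operator cannot tell whether two successor states draw their randomness from a common descendant.

We use decoupling to produce two laws with the same value of $\Phi$, of which one has an atom and the other a bounded density. Substitution lets us exchange mixtures of translates and dilates of these laws. We then show that every mass- and mean-preserving perturbation inside the support is *exactly* a difference of two such mixtures. Since no limit is taken inside $\Phi$, no regularity is needed. A similar exchange near an endpoint shows that $\Phi$ either determines that endpoint or ignores the germ there.

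**Theorem 4.2.** *Let $\Phi$ be Bellman closed, for static or resampled kernels. Let $D$ be the set of functionals among $\operatorname{ess\,inf},\mathbb E,\operatorname{ess\,sup}$ that $\Phi$ determines. Two non-degenerate laws $\mu,\mu'\in\mathcal P$ satisfy $\Phi(\mu)=\Phi(\mu')$ whenever they have*

- *the same lower germ, if $\operatorname{ess\,inf}\in D$;*
- *the same mean, if $\mathbb E\in D$; and*
- *the same upper germ, if $\operatorname{ess\,sup}\in D$.*

*For static kernels, $\mathbb E\notin D$.*

### 4.2 Dynamic programming compatibility

Equation (1) gives every law the same risk as some constant. If $\rho$ determines one of the three functionals above, this forces $\rho$ to equal it. If it determines none, Theorem 4.2 makes it constant. This yields our main characterization.

**Theorem 4.3.** *Fix $\gamma\in(0,1)$, and let $\rho:\mathcal P\to\mathbb R$ be any non-constant map. For static kernels, the following are equivalent:*

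1. *$\rho$ satisfies Condition 1.*
2. *$\rho$ satisfies Condition 2.*
3. *Equation (1) holds in every single-action instance of $\mathcal M_c^\gamma$ with six states.*
4. *$\rho\in\{\operatorname{ess\,inf},\operatorname{ess\,sup}\}$.*

*For resampled kernels, the same holds with item 4 replaced by $\rho\in\{\operatorname{ess\,inf},\mathbb E,\operatorname{ess\,sup}\}$.*

### 4.3 Collections of risk measures

A law can be approximated uniformly by laws with standard germs. Under mild regularity, the germs in Theorem 4.2 therefore reduce to the endpoints.

**Theorem 4.4.** *Let $\Phi=(\rho_i)_{i\in\mathcal I}$ be a collection of law-invariant risk measures, with $\mathcal I$ arbitrary. Assume that all $\rho_i$ are continuous, except for at most countably many that are monotone. Then $\Phi$ is Bellman closed if and only if it is equivalent to a possibly empty subcollection of*

- *$(\operatorname{ess\,inf},\operatorname{ess\,sup})$, for static kernels;*
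- *$(\operatorname{ess\,inf},\mathbb E,\operatorname{ess\,sup})$, for resampled kernels.*

The usual criteria are excluded with no assumption on the statistics that accompany them. We use the reward convention: $\mathsf{VaR}_\alpha$ is the upper $(1-\alpha)$-quantile, $\mathsf{CVaR}_\alpha$ is the mean of the worst $(1-\alpha)$-fraction, and $\mathsf{ERM}_\beta(X)=\beta^{-1}\log\mathbb E e^{\beta X}$.

**Corollary 4.5.** *Let $\alpha\in(0,1)$ and $\beta\in\mathbb R\setminus\{0\}$. No Bellman-closed statistic determines $\mathsf{VaR}_\alpha$, $\mathsf{CVaR}_\alpha$, $\mathsf{ERM}_\beta$ or the variance.*

One might hope that Theorem 4.4 holds for all statistics. It does not.

**Proposition 4.6.** *The statistic*
$$X\mapsto\big(\operatorname{ess\,inf}X,\ \mathbf 1\{\mathbb P(X=\operatorname{ess\,inf}X)>0\}\big)$$
*is Bellman closed for both kernel models.*

This statistic is not a function of the mean and the endpoints, so germs cannot be replaced by endpoints in Theorem 4.2. It is equivalent to the monotone collection $(\mathbf 1\{X>t\text{ a.s.}\})_{t\in\mathbb R}$, so countability cannot be dropped from Theorem 4.4.

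### 4.4 Discussion

**Main takeaways.** Monotonicity is a consequence of the Bellman equation (1) and need not be assumed. Allowing other operators or more risk measures yields, under the assumptions of Theorem 4.4, only functions of the robust, optimistic and risk-neutral values. In particular, the whole quantile function is not Bellman closed, so the risk-level augmentation used for risk-averse MDPs (Hau et al., 2023) has no exact counterpart here.

**Limitations and assumptions.** The remaining hypotheses of Theorem 4.3 are needed. Constant maps satisfy both conditions, and every map does when $\gamma=0$. Without law invariance, one could use $\operatorname{ess\,inf}$ on some instances and $\operatorname{ess\,sup}$ on the others. For statistics with no regularity, Theorem 4.2 confines all additional information to the germs, but we do not determine which features of a germ can be retained. Finally, our statistics are functions of the law of a single $V(s)$. Recursions on the joint law of the value vector, or on posterior beliefs, are not excluded.

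## 5. Conclusion

We have characterized the law-invariant risk measures that satisfy Bellman equations under epistemic uncertainty, without regularity assumptions and for each discount factor in $(0,1)$. The obstruction persists for arbitrary collections and operators, because marginal statistics do not record the dependence between the values of different states. How much joint information suffices for accurate approximate recursions is a natural next question.

## Appendix A. Connection with Previous Work

**Ambiguity-averse MDPs.** The closest result is Theorem 2.1. Our instances adapt those of Benyamine et al. (2026a), who encode a random variable as the probability of reaching a rewarding state. Their proof derives additivity and homogeneity and then applies Mu et al. (2024). Ours uses no representation theorem. Benyamine et al. (2026b, Theorem 4.9) characterize a different property, the existence of uniformly optimal stationary policies. They assume monotonicity, non-expansiveness, normalization and a one-sided continuity.

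**Distributional reinforcement learning.** For the random return of a known MDP, Rowland et al. (2019) show that finite Bellman-closed collections of expectations reduce to moments. Cho et al. (2024) observe that the minimum and maximum are also closed, and rule out quantiles in finite sketches. In that setting the variance belongs to a closed collection and the full law is closed. Both facts fail here.

**Bayesian value uncertainty.** O'Donoghue et al. (2018) bound the epistemic variance by a Bellman-type recursion. Luis et al. (2023, 2024) give exact recursions in acyclic models, for the variance and for the law of the value vector. These use the joint law of the values, so they are not of the form in Definition 3.1.

**Deconvolution.** Lemma C.4 is in the spirit of deconvolution from several compactly supported kernels (Berenstein & Yger, 1983). We give a direct proof.

## Appendix B. Proof of Proposition 4.1

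Use the states $0,1,2,3,+,-$. The states $\pm$ are absorbing, with reward $\pm(1-\gamma)M/\gamma$ per period, so that $V(\pm)=\pm M/\gamma$. All other rewards vanish. When two instances are compared, we use the same sufficiently large $M$ in both.

Let $(A,B_1,B_2)$ have compact convex support, with $B_i\ge0$, $B_1+B_2\le\gamma/2$ and $|A|\le M/2$. Give state $0$ the row
$$P(0,i)=\frac{B_i}\gamma\quad(i=1,2),\qquad P(0,\pm)=\frac12\Big(1-\frac{B_1+B_2}\gamma\pm\frac AM\Big).$$
This row is affine in $(A,B_1,B_2)$, so it has convex support. It gives
$$V(0)=A+B_1V^+(1)+B_2V^+(2),$$
where $V^+$ is the value from time $1$. In both kernel models, $V^+$ has the same law as $V$.

A *leaf with value $X$* is a state that moves to $\pm$ with probabilities $(1\pm X/M)/2$. Its value is $X$. Unused states are leaves with value $0$, and all rows are independent.

By Definition 3.1, $\Phi(V(0))$ is unchanged if we modify the rows of states $1,2,3$ without changing $\Phi(V(1))$ and $\Phi(V(2))$.

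*Item 2.* Assume first that $B_1+B_2\le\gamma/2$. In one instance, let states $1,2$ be leaves with values $Y_1,Y_2$. In the other, let both move deterministically to state $3$, a leaf with value $Y_1/\gamma$. The marginal laws of $V(1)$ and $V(2)$ agree in the two instances. The values at state $0$ are distributed as the two sides of item 2. The general case follows by replacing $(B_i,Y_i)$ with $(B_i/c,cY_i)$ for large $c$.

*Item 1.* If $B\le\gamma/2$, take $(B_1,B_2)=(B,0)$ and let state $1$ be a leaf with value $X$ or $X'$.

We next show that $cX\approx cX'$ for every $c>0$. Choose $n$ with $b=c/n\le\gamma/2$, and let $X_i,X_i'$ be independent copies of $X,X'$. For $j=1,\dots,n-1$, item 2 with $A=b(X_1+\dots+X_{j-1})$ gives
$$A+(n-j+1)bX_j\approx A+bX_j+(n-j)bX_{j+1}.$$
Hence $cX\approx b\sum_{i\le n}X_i$, and likewise $cX'\approx b\sum_{i\le n}X_i'$. The case already proved replaces the summands $bX_i$ by $bX_i'$ one at a time, so $cX\approx cX'$.

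For general $B$, write $A+BX=A+(B/c)(cX)$ with $c$ large.

*Item 3.* Let $Q$ be uniform on $[0,\gamma^2/2]$ and take $(A,B_1,B_2)=(1,Q/\gamma,0)$. If state $1$ moves deterministically to state $0$, static kernels give $V(0)=1+QV(0)$. Thus $V(0)=Y:=1/(1-Q)$ and $V(1)=\gamma Y$.

If instead state $1$ is a leaf with value $\gamma Y_1$, where $Y_1$ is an independent copy of $Y$, then $V(0)=1+QY_1$. Therefore $Y\approx1+QY_1$. Since $Y$ is strictly increasing in $Q$,
$$\mathbb EY=1+\mathbb E[QY]>1+\mathbb EQ\,\mathbb EY=\mathbb E[1+QY_1].\qquad\blacksquare$$

## Appendix C. Proof of Theorem 4.2

The last assertion is item 3 of Proposition 4.1. For the rest we use only that $\approx$ is an equivalence relation satisfying items 1 and 2. These rules are invariant under $X\mapsto-X$, so each statement about lower endpoints has a mirror image for upper endpoints.

### C.1 Exchanging mixtures

For a bounded random variable $W$ and a finite signed measure $m$ on $\mathbb R\times[0,\infty)$, put
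$$K_Wm=\int\operatorname{law}(a+bW)\,m(da,db).$$
Let $W\approx W'$ and let $m\ge0$ have compact convex support $T$. Let $\lambda\ge0$ be a measure on $\mathbb R$ with $\operatorname{supp}\lambda\times\{0\}\subset T$ and $\|\lambda\|+\|m\|=1$. Substitution, with $(A,B)$ of law $m+\lambda\otimes\delta_0$, gives
$$\lambda+K_Wm\approx\lambda+K_{W'}m.\tag{2}$$

Let $I=[y,u]$ with $y<u$. A finite positive measure carried by $I$ is *thick on $I$* if, on each compact subinterval of $(y,u)$, it dominates a positive multiple of Lebesgue measure. Two thick measures have a common thick minorant, given by the minimum of the densities of their absolutely continuous parts.

**Lemma C.1.** *To each non-degenerate $\mu\in\mathcal P$ one can associate a thick law $\mu^\circ\approx\mu$ with the same support and mean. If $\mu,\mu'$ have the same lower (or upper) germ, so do $\mu^\circ,\mu'^\circ$.*

*Proof.* Let $\mu^\circ$ be the law of $ZY_1+(1-Z)Y_2$, where $Y_1,Y_2\sim\mu$ and $Z\sim\mathrm{Unif}[1/3,2/3]$ are independent. Decoupling gives $\mu^\circ\approx\mu$. The support $[y,u]$ and the mean are unchanged.

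If $ZY_1+(1-Z)Y_2<y+\varepsilon/3$, then $Y_1,Y_2<y+\varepsilon$. So the lower germ of $\mu^\circ$ depends only on that of $\mu$, and similarly at $u$.

Let $[x-d,x+d]\subset(y,u)$. With positive probability, $Y_1$ and $Y_2$ are within $d/10$ of $x-d$ and $x+d$ respectively. Given such values, $ZY_1+(1-Z)Y_2$ is uniform on the middle third of $[Y_1,Y_2]$. That interval contains $[x-d/5,x+d/5]$ and has length less than $d$. Thickness follows by compactness. ∎

**Lemma C.2.** *Let $\lambda$ be thick on $[y,u]$, and let $W'$ be a bounded random variable with bounded density. Let $T\subset\mathbb R\times[0,\infty)$ be a non-degenerate closed triangle whose interior points $(a,b)$ satisfy $a+b\operatorname{supp}W'\subset(y,u)$. Then some $m\ge0$ with support $T$ satisfies $K_{W'}m\le\lambda$.*

*Proof.* Take a dense sequence $(a_i,b_i)_{i\ge1}$ in the interior of $T$. Each $a_i+b_iW'$ has a bounded density with compact support in $(y,u)$. Hence $\varepsilon_i\operatorname{law}(a_i+b_iW')\le2^{-i}\lambda$ for some $\varepsilon_i>0$. Set $m=\sum_i\varepsilon_i\delta_{(a_i,b_i)}$. ∎

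The next lemma removes the convexity requirement from (2). For $R>0$, define the triangle
$$T_{I,R}=\{(a,b):b\ge0,\ [a-Rb,a+Rb]\subset I\}.$$

**Lemma C.3.** *Let $W\approx W'$ take values in $[-R,R]$, and let $W'$ have a bounded density. If $\lambda$ is thick on $I$, $m\ge0$ is carried by $T_{I,R}$, and $\|\lambda\|+\|m\|=1$, then $\lambda+K_{W'}m\approx\lambda+K_Wm$.*

*Proof.* Lemma C.2 gives $m_0\ge0$ with support $T_{I,R}$ such that $\lambda_0=\lambda-K_{W'}m_0\ge0$. Apply (2) to $m_0+m$, and then in reverse to $m_0$ alone:
$$\begin{aligned}\lambda+K_{W'}m&=\lambda_0+K_{W'}(m_0+m)\\&\approx(\lambda_0+K_Wm)+K_Wm_0\\&\approx(\lambda_0+K_Wm)+K_{W'}m_0=\lambda+K_Wm.\end{aligned}$$
The second application is valid because $\lambda_0+K_Wm$ is carried by $I$. ∎

### C.2 An exact synthesis lemma

Let $Y_1,Y_2$ have law $\frac13(\delta_{-1}+\delta_1+\mathrm{Unif}[-1,1])$ and let $Z_1,Z_2$ be uniform on $[1,2]$, all independent. Define
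$$W=Z_1(Y_1-1)+Z_2(Y_2+1),\qquad W'=Z_1(Y_1-1)+Z_2(Y_1+1).\tag{3}$$
Decoupling with $(A,B_1,B_2)=(Z_2-Z_1,Z_1,Z_2)$ gives $W\approx W'$. This pair has the following properties.

- Both variables are centered and take values in $[-4,4]$. Moreover, $\mathbb EW'^2-\mathbb EW^2=\frac92\mathbb EY_1^2>0$.
- $W'$ has a density bounded by $1$. Indeed, given $Y_1$, one of its two independent summands is uniform on an interval of length at least $1$.
- $W=0$ on the event $\{Y_1=1,Y_2=-1\}$, which has probability $1/9$. Off this event, $W$ has a density.

**Lemma C.4.** *Let $\sigma$ be a finite signed measure with compact support in the interior of $I$, zero mass and zero first moment. For the pair (3), there is a finite signed measure $m$ on $T_{I,4}$ such that*
$$\sigma=K_Wm-K_{W'}m,$$
*and $K_{W'}|m|$ has a bounded density with compact support in the interior of $I$.*

*Proof.* For a signed measure $f$ and $b>0$, let $f_b$ be its image under $x\mapsto bx$, so that $\|f_b\|=\|f\|$. For a compactly supported signed measure $\tau$ with zero mass and zero first moment, put
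$$J\tau(x)=\int(x-t)_+\,\tau(dt).$$
This function is continuous and vanishes outside the convex hull of $\operatorname{supp}\tau$. For two such measures $\tau,\tau'$, direct calculation gives
$$\int J\tau=\tfrac12\int t^2\,\tau(dt),\qquad J(\tau_b)=b^2(J\tau)_b,\qquad \tau*J\tau'=J\tau*\tau'.\tag{4}$$

Set $k=9(\operatorname{law}W-\operatorname{law}W')$. By the properties above, $k=\delta_0-g$ with $g\in L^1$ supported in $[-4,4]$. Also, $k$ has zero mass and zero first moment, and $c=\int Jk\ne0$.

The function $\varphi=Jk/c$ has integral $1$, so $g*\varphi_\varepsilon\to g$ in $L^1$ as $\varepsilon\to0$. Fix $\varepsilon\in(0,1]$ such that
$$q=g-g*\varphi_\varepsilon\quad\text{satisfies}\quad\|q\|\le1/16 .$$
The function $q$ is supported in $[-8,8]$, and $\delta_0-q=k+g*\varphi_\varepsilon$.

Choose $b_0>0$ with $24b_0$ smaller than the distance from $\operatorname{supp}\sigma$ to the endpoints of $I$. Define
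$$b_j=2^{-j}b_0,\qquad\sigma_0=\sigma,\qquad\sigma_{j+1}=\sigma_j*q_{b_j}.$$
Each $\sigma_j$ has zero mass and zero first moment, and $J\sigma_{j+1}=J\sigma_j*q_{b_j}$. Hence $\|\sigma_j\|$ and $\|J\sigma_j\|$ are $O(16^{-j})$. By (4),
$$\sigma_j-\sigma_{j+1}=\sigma_j*k_{b_j}+\sigma_j*g_{b_j}*\varphi_{\varepsilon b_j}=\sigma_j*k_{b_j}+f_j*k_{\varepsilon b_j},\tag{5}$$
where
$$f_j=\frac{J\sigma_j*g_{b_j}}{c\,\varepsilon^2b_j^2},\qquad\|f_j\|=O(4^{-j}).$$

We may therefore define the finite signed measure
$$m=9\sum_{j\ge0}\big(\sigma_j\otimes\delta_{b_j}+f_j\otimes\delta_{\varepsilon b_j}\big).$$
For every $f$ and $b$, we have $9(K_W-K_{W'})(f\otimes\delta_b)=f*k_b$. Summing (5) over $j$ gives $(K_W-K_{W'})m=\sigma$.

All $\sigma_j$ and $f_j$ are supported within $20b_0$ of the convex hull of $\operatorname{supp}\sigma$. For $(a,b)\in\operatorname{supp}m$, the interval $[a-4b,a+4b]$ thus lies within $24b_0$ of that hull. This proves both support claims.

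Finally, $a+bW'$ has density at most $1/b$. The density of $K_{W'}|m|$ is therefore at most
$$9\sum_j\frac{\|\sigma_j\|+\|f_j\|}{\varepsilon b_j},$$
a series whose terms are $O(2^{-j})$. ∎

### C.3 The interior of the support

**Proposition C.5.** *Let $\mu,\mu'\in\mathcal P$ be non-degenerate, with the same lower and upper germs. If $\mathbb E\in D$, assume also that they have the same mean. Then $\mu\approx\mu'$.*

*Proof.* By Lemma C.1, we may assume that both laws are thick on their common support $I$. Then $\sigma=\mu'-\mu$ has zero mass and compact support in the interior of $I$. The laws $\mu_t=\mu+t\sigma$, $t\in[0,1]$, have a common thick minorant $\lambda$. Write $L=K_W-K_{W'}$.

*Case 1: the means are equal.* Take the pair (3) and the measure $m=m^+-m^-$ from Lemma C.4. For a large integer $n$, we have $K_{W'}|m|/n\le\lambda/2$, so the measures $\mu_t-K_{W'}m^\pm/n$ are thick. For $t=0,\frac1n,\dots,\frac{n-1}n$, Lemma C.3 gives
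$$\mu_t\approx\mu_t+Lm^+/n=\mu_{t+1/n}+Lm^-/n\approx\mu_{t+1/n}.$$
Hence $\mu\approx\mu'$.

*Case 2: the means differ, so $\mathbb E\notin D$.* There are $W\approx W'$ with different means. By substitution, we may add an independent uniform variable to both, so that both have bounded densities. Let $R$ bound their absolute values, and take $(a,b)$ in the interior of $T_{I,R}$.

After swapping $W$ and $W'$ if necessary, there is $\theta>0$ such that $m=\theta\delta_{(a,b)}$ gives $Lm$ the same first moment as $\sigma$. For large $n$ we have $K_{W'}m/n\le\lambda/2$, and Lemma C.3 gives $\mu_t\approx\mu_t+Lm/n$. The latter law has the same germs and mean as $\mu_{t+1/n}$. Case 1 then gives $\mu_t\approx\mu_{t+1/n}$, and so $\mu\approx\mu'$. ∎

### C.4 The endpoints

**Proposition C.6.** *Assume $\operatorname{ess\,inf}\notin D$. Let $\mu,\mu'\in\mathcal P$ be non-degenerate, with the same upper germ. If $\mathbb E\in D$, assume also that they have the same mean. Then $\mu\approx\mu'$.*

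*Proof.* There are $W\approx W'$ with $\operatorname{ess\,inf}W<\operatorname{ess\,inf}W'$. Add an independent uniform variable to both and apply an increasing affine map. By substitution, we may thus assume that $W'$ has a bounded density and support $[0,1]$, and that $W$ has support $[-c,d]$ with $c>0$. Put $\theta=1/(2\max(1,d))$ and $L=K_W-K_{W'}$.

Let the supports of $\mu,\mu'$ be $[y,u]$ and $[y',u]$, with $y\le y'$. We describe one round of a procedure.

First make both laws thick by Lemma C.1. Let $p=(y',\theta(u-y'))$, and consider the triangles
$$T'=\operatorname{conv}\{(y',0),(u,0),p\},\qquad T''=\operatorname{conv}\{(y,0),(y',0),p\}.$$
Their union is the triangle with apex $p$ and base $[y,u]\times\{0\}$.

Apply Lemma C.2 to a common minorant of $\mu/2$ and $\mu'/2$ that is thick on $[y',u]$. This gives $m'\ge0$ with support $T'$ such that $K_{W'}m'\le\mu/2$ and $K_{W'}m'\le\mu'/2$. If $y<y'$, the same lemma gives $m''\ge0$ with support $T''$ and $K_{W'}m''\le\mu/2$. If $y=y'$, set $m''=0$. By (2),
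$$\mu'\approx\hat\mu':=\mu'+Lm',\qquad\mu\approx\hat\mu:=\mu+L(m'+m'').$$

The new laws have three properties.

- Their supports are $[\hat y',u]$ and $[\min(y,\hat y'),u]$ respectively, where $\hat y'=y'-c\theta(u-y')$. This follows by evaluating $a+bw$ at the vertices of the triangles, for $w\in\{-c,d\}$.
- They have the same upper germ, because $Lm''$ is carried by $(-\infty,(y'+u)/2]$.
- If $y=y'$, they also have the same lower germ, because both equal $K_Wm'$ on $(-\infty,y)$ and $\hat y'<y$.

Repeat the round with the new laws. Each round multiplies $u-y'$ by $1+c\theta$, while $y$ stays fixed until $y'$ reaches it. After finitely many rounds $y=y'$, and one more round makes both germs agree.

If $\mathbb E\in D$, the relation $\approx$ preserves means, so the final laws have the same mean. Proposition C.5 applies. ∎

### C.5 End of the proof

**Lemma C.7.** *Let $\mu\in\mathcal P$ have support $[y,u]$, and let $z<y<w<u$. There is a law with support $[z,u]$ and the same mean as $\mu$ that equals $\mu$ on $(w,\infty)$ and equals Lebesgue measure on a right neighborhood of $z$. The two laws can be coupled to differ by at most $w-z$.*

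*Proof.* The restriction of $\mu$ to $[y,w]$ has mass $h>0$ and barycenter $x\in[y,w)$. Replace it with
$$\mathrm{Leb}|_{[z,z+\varepsilon]}+\varepsilon\,\mathrm{Leb}|_{(z+\varepsilon,w]}+h'\delta_{x'},$$
choosing $h',x'$ to preserve the mass and barycenter. As $\varepsilon\to0$, we have $(h',x')\to(h,x)$. So $h'>0$ and $x'\in(z+\varepsilon,w)$ for small $\varepsilon$. Mass is moved only within $[z,w]$. ∎

*Proof of Theorem 4.2.* If $D$ contains both endpoints, apply Proposition C.5. If it contains exactly one, apply Proposition C.6 or its mirror image.

Suppose it contains neither. Choose $M$ such that both supports lie in $(-M,M)$. By Lemma C.7 and Proposition C.6, we can replace the lower germ of $\mu$ with Lebesgue measure at $-M$, keeping the mean and the value of $\Phi$. By their mirror images, we can then replace the upper germ with Lebesgue measure at $M$. Do the same for $\mu'$. The resulting laws satisfy the hypotheses of Proposition C.5. $\blacksquare$

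## Appendix D. Proofs of Sections 4.2 and 4.3

### D.1 Proof of Theorem 4.3

Item 4 implies items 1 and 2 by Theorem 2.1(a), and each of these implies item 3.

Assume item 3. Then $\rho$ satisfies Definition 3.1 on six-state instances. Appendix B uses no other instances, so Proposition 4.1 and Theorem 4.2 hold for $\Phi=\rho$.

Apply (1) at a state that earns reward $a$ and moves deterministically to a leaf with value $X$. This gives
$$\rho(a+\gamma X)=\rho(a+\gamma\rho(X))\qquad\text{for all }a\in\mathbb R\text{ and all }X\text{ with law in }\mathcal P.\tag{6}$$

If $D$ were empty, Theorem 4.2 would give $\rho$ a single value $c$ on all non-degenerate laws. Taking $X$ non-degenerate in (6) would give $\rho(a+\gamma c)=c$ for every $a$. Then $\rho$ would be constant, a contradiction.

So there is some $f\in D$. By (6) with $a=0$,
$$\gamma f(X)=f(\gamma X)=f(\gamma\rho(X))=\gamma\rho(X).$$
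Hence $\rho=f$. For static kernels, $f\neq\mathbb E$ by Theorem 4.2. $\blacksquare$

### D.2 Proof of Theorem 4.4

The listed subcollections are Bellman closed by Theorem 2.1(a). Conversely, let $\Phi$ be Bellman closed. It determines the members of $D$ by definition, and $\mathbb E\notin D$ for static kernels. It remains to show that $X\approx X'$ whenever $f(X)=f(X')$ for all $f\in D$.

Let $X$ have support $[y,u]$ and let $\eta>0$. Add to $X$ an independent uniform variable on $[-\eta,\eta]$. Then apply Lemma C.7 with $(z,w)=(y-2\eta,y)$, and its mirror image with $(z,w)=(u+2\eta,u)$. We obtain a variable $X^\eta$ with the same mean as $X$ and support $[y-2\eta,u+2\eta]$. Its law is Lebesgue measure near both endpoints, and $|X^\eta-X|\le5\eta$ under a suitable coupling. Define $X'^\eta$ in the same way.

By Theorem 4.2,
$$\rho_i(X^\eta+t)=\rho_i(X'^\eta+t)\qquad\text{for all }i,\ t,\ \eta.\tag{7}$$
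For each of the countably many exceptional indices $i$, the functions $t\mapsto\rho_i(X+t)$ and $t\mapsto\rho_i(X'+t)$ are monotone. We can therefore fix $t$ at which all of them are continuous.

Let $\eta\to0$ in (7). For continuous $\rho_i$, the two sides tend to $\rho_i(X+t)$ and $\rho_i(X'+t)$. The same holds for the exceptional indices, because
$$\rho_i(X+t-5\eta)\le\rho_i(X^\eta+t)\le\rho_i(X+t+5\eta),$$
and likewise for $X'$. Thus $X+t\approx X'+t$, and substitution gives $X\approx X'$. $\blacksquare$

### D.3 Proof of Corollary 4.5

Let $\kappa$ be a centered law on two points of $(-1,1)$, whose lower atom has mass different from $1-\alpha$. For $\varepsilon\in(0,1)$, the laws
$$\varepsilon\,\mathrm{Unif}[-1,1]+(1-\varepsilon)\delta_0\qquad\text{and}\qquad\varepsilon\,\mathrm{Unif}[-1,1]+(1-\varepsilon)\kappa$$
belong to $\mathcal P$ and have the same germs and mean. By Theorem 4.2, no Bellman-closed statistic distinguishes them.

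As $\varepsilon\to0$, each of the four functionals tends to $0$ on the first law. On the second it tends to its value at $\kappa$, which is nonzero. So each functional distinguishes the two laws for small $\varepsilon$. $\blacksquare$

### D.4 Proof of Proposition 4.6

Put $v(s)=\operatorname{ess\,inf}V(s)$. By Theorem 2.1(a), $v$ satisfies (1) with $\rho=\operatorname{ess\,inf}$. Hence
$$\xi_s=\sum_{s'}P_0(s,s')\big(r(s,s')+\gamma v(s')\big)-v(s)\ge0\quad\text{a.s.}$$
With $V^+$ the value from time $1$, we have the decomposition into nonnegative terms
$$V(s)-v(s)=\xi_s+\gamma\sum_{s'}P_0(s,s')\big(V^+(s')-v(s')\big).\tag{8}$$

Let $G=\{s:\mathbb P(V(s)=v(s))>0\}$. Let $E_s$ be the event that $\xi_s=0$ and $P_0(s,\cdot)$ is carried by $G$, and let $G'=\{s:\mathbb P(E_s)>0\}$. Both $v(s)$ and $\mathbb P(E_s)$ can be computed from $r$, $\nu_s$ and the statistic at the states of $N(s)$. It therefore suffices to show that $G=G'$. Equation (8) gives $G\subset G'$.

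*Static kernels.* The rows are independent, so $\bigcap_{s\in G'}E_s$ has positive probability. On this event $G'$ is closed under $P_0$, and (8) reads $V-v=\gamma P_0(V-v)$ on $G'$. Thus $V=v$ on $G'$, which proves $G'\subset G$.

*Resampled kernels.* Iterating (8) writes $V(s)-v(s)$ as a series of nonnegative terms, one per period. Let $\Gamma_n$ be the random set of states for which the first $n$ terms vanish. These sets decrease to $\{s:V(s)=v(s)\}$. Moreover, $\Gamma_0=\mathcal S$ and
$$\Gamma_{n+1}=\{s:\xi_s=0,\ \operatorname{supp}P_0(s,\cdot)\subset\Gamma_n^+\},$$
where $\Gamma_n^+$ is a copy of $\Gamma_n$ independent of $P_0$.

Given $\Gamma_n^+$, the events $\{s\in\Gamma_{n+1}\}$ are independent, with probabilities increasing in $\Gamma_n^+$. Harris's inequality (Harris, 1960) states that increasing functions of independent Bernoulli variables are nonnegatively correlated. Applying it conditionally on $\Gamma_n^+$ and using induction on $n$, we find that increasing functions of $\Gamma_n$ are nonnegatively correlated. Consequently,
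$$\mathbb P(G\subset\Gamma_n)\ge\prod_{s\in G}\mathbb P(V(s)=v(s))>0 .$$
Letting $n\to\infty$ shows that $V^+=v$ on $G$ with positive probability. This event is independent of $E_s$, so (8) gives $G'\subset G$. $\blacksquare$
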